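\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amsmath}
\usepackage{parskip}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\sol}{\mathit{Sol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{A Short Proof of the Simple Loop Conjecture for $\sol$ Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zemke showed that a 2-sided map from a closed surface to a closed $\sol$ manifold that is not
$\pi_1$-injective must kill an essential simple loop. We give a short elementary proof, based on
running the Euclidean algorithm on the handles of a handlebody bounded by the surface. One argument
covers torus bundles and semi-bundles, and orientable and nonorientable surfaces.
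\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Simple Loop Conjecture asks for a version of the Loop Theorem for singular surfaces.

\begin{conjecture*}[{\cite[Problem 3.96]{Kirby}}]
Suppose that $F : \Sigma \to M$ is a 2-sided immersion of a closed surface in a closed 3-manifold.
If the kernel of $F_* : \pi_1\Sigma \to \pi_1 M$ is nontrivial, then it contains the class of an
essential simple loop.
\end{conjecture*}

Gabai \cite{Gabai} proved the corresponding statement for maps between surfaces. Hass \cite{Hass}
treated Seifert fibered targets, and Rubinstein and Wang \cite{RW} treated graph manifolds. Our
purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Zemke \cite{Zemke}]
\label{thm:main}
Every closed 3-manifold with a geometric structure modeled on $\sol$ satisfies the Simple Loop
Conjecture.
\end{theorem}

The proof in \cite{Zemke} first refines the topological classification of $\sol$ manifolds. It then
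simplifies the preimage of a torus by homotopies, with separate arguments for bundles and
semi-bundles and a further covering argument in genus two. It also relies on results of Gabai, Hass,
and Sun, Wang and Wu \cite{SWW}. The proof below needs none of this. Apart from textbook topology of
surfaces and handles, its only input is the formula for an isometry of $\sol$.

The idea is as follows. The group $\pi_1M$ acts on the height coordinate of $\sol$ with abelian
kernel. The resulting action of $\pi_1\Sigma$ on $\R$ factors through a handlebody bounded by
$\Sigma$, so each handle is labeled by a translation or a reflection. After some handle slides,
either one label is trivial or there are just two handles, labeled by distinct reflections. In both
cases the loop that cuts off a handle lies in $\ker F_*$.

Several ingredients have precedents. For orientable surfaces, normal forms for maps onto finite
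cyclic and dihedral groups are due to Nielsen and Edmonds \cite{EdmondsI,EdmondsII}, and Reni and
Zimmermann \cite{RZ} extend finite dihedral actions over handlebodies. Using a normal form to place
a punctured torus in an abelian normal subgroup is an idea of Edmonds, recorded by Livingston
\cite[Theorem 4.2]{Livingston}; the same commutator appears in \cite{Zemke}. Our last step in genus
two is a coordinate-free form of the calculation in Case 1 of \cite[Lemma 16]{Zemke}. The
simplification comes from reaching these two situations by handle slides alone, and from reading
the necessary algebra directly off the isometries.

Section \ref{sec:defs} fixes notation, and Section \ref{sec:sol} establishes three properties of
the fundamental group of a closed $\sol$ manifold. Section \ref{sec:slides} contains the main
argument. Section \ref{sec:small} deals with the torus and the Klein bottle and finishes the proof.
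Section \ref{sec:groups} notes what the argument gives for other target groups.

\section{Definitions}
\label{sec:defs}

All manifolds are connected. We write $w_X : \pi_1X \to \{\pm1\}$ for the orientation character of a
manifold $X$. Given a group $G$ with a character $w : G \to \{\pm 1\}$, a homomorphism
$f : \pi_1\Sigma \to G$ is \emph{2-sided} if $w \circ f = w_\Sigma$. A map $F : \Sigma \to M$ is
2-sided if $F_*$ is, with $w = w_M$. A loop in a closed surface is \emph{essential} if it is not
nullhomotopic.

Every isometry of $\R$ is a translation (possibly trivial) or a reflection. A reflection conjugates
each translation to its inverse, and the product of two distinct reflections is a nontrivial
translation.

\subsection{Handlebodies and Handle Slides}
\label{sec:handles}

A \emph{handlebody} $V$ is a 3-ball with $g \ge 1$ one-handles attached; it need not be orientable.
Directing the handles gives a free basis $x_1, \dots, x_g$ of $\pi_1V$. The surface
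$\Sigma = \partial V$ is a connected sum of tori and Klein bottles, one for each handle, and has
\emph{standard generators}
\[
  \pi_1\Sigma = \langle a_1, b_1, \dots, a_g, b_g \mid r_1 \cdots r_g = 1 \rangle,
  \qquad r_i = a_i b_i a_i^{-1} b_i^{-w_\Sigma(a_i)}.
\]
Here $a_i$ runs along the $i$th handle and $b_i$ runs around it, so the inclusion $\Sigma \to V$
sends $a_i$ to $x_i$ and $b_i$ to $1$. The element $r_i$ is represented by the simple loop that cuts
off the $i$th summand, and this loop is essential when $g \ge 2$. Conversely, a connected sum of tori
and Klein bottles with chosen standard generators bounds a handlebody in this way: take the boundary
connected sum of solid tori and solid Klein bottles with meridians $b_i$.

For $i \ne j$, we may \emph{slide} the terminal end of the $i$th handle over the $j$th handle, in
either direction. This gives a new handle decomposition of $V$, in whose basis $x_i$ is replaced by
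$x_ix_j^{\pm1}$ and the other $x_k$ are unchanged. After a slide, $a_k$, $b_k$ and $r_k$ always refer
to the new decomposition.

\section{Fundamental Groups of Closed $\sol$ Manifolds}
\label{sec:sol}

The space $\sol$ is $\R^2 \times \R$ with the metric $e^{2z}dx^2 + e^{-2z}dy^2 + dz^2$. By
\cite[\S4]{Scott}, each of its isometries has the form
\[
  \gamma(v,z) = \bigl(L_\gamma v + u_\gamma,\; h(\gamma)z\bigr),
\]
where $u_\gamma \in \R^2$ and, for some $t \in \R$ and some choice of signs, either
\[
  h(\gamma)z = z + t, \quad
  L_\gamma = \begin{pmatrix} \pm e^{-t} & 0 \\ 0 & \pm e^{t} \end{pmatrix},
  \qquad\text{or}\qquad
  h(\gamma)z = t - z, \quad
  L_\gamma = \begin{pmatrix} 0 & \pm e^{-t} \\ \pm e^{t} & 0 \end{pmatrix}.
\]
Both $h$ and $L$ are homomorphisms. Conjugation by $\gamma$ takes the \emph{horizontal translation}
$(v,z) \mapsto (v+u,z)$ to the horizontal translation by $L_\gamma u$.

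\begin{prop}
\label{prop:sol}
Let $M = \sol/G$ be a closed manifold, where $G = \pi_1M$ acts freely and properly discontinuously
by isometries. Let $w = w_M$, and let $A$ be the kernel of $h : G \to \Isom(\R)$. Then $G$ is
torsion-free, and the following hold.
\begin{enumerate}
  \item The group $A$ is abelian, and the translations in $h(G)$ form a cyclic group.
  \item The character $w$ is trivial on $A$. If $h(G)$ contains a reflection, then $w$ is trivial
        on $G$.
  \item If $h(\gamma)$ is a nontrivial translation, then $\gamma$ commutes with no nontrivial
        element of $A$.
\end{enumerate}
\end{prop}

\begin{proof}
An affine map of finite order fixes the centroid of any orbit, so $G$ is torsion-free. There is some
$\sigma \in G$ for which $h(\sigma)$ is a nontrivial translation, since otherwise $h(G)$ has order at
most two and $M$ is not compact.

We claim that $A$ consists of horizontal translations. Suppose that $\gamma \in A$ and
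$L_\gamma \ne I$. Then $L_\gamma$ is diagonal with entries $\pm1$, so $\gamma^2 \neq 1$ is the
horizontal translation by the vector $u = (L_\gamma + I)u_\gamma$, which lies on a coordinate axis.
Its conjugates by powers of $\sigma$ translate by $L_\sigma^n u$, and these vectors tend to $0$ as
$n \to \infty$ or as $n \to -\infty$. This contradicts discreteness and proves the claim.

Thus $A$ is a discrete subgroup of $\R^2$, and $w$ is trivial on it. Property (3) holds because the
matrix $L_\gamma$ in question does not have $1$ as an eigenvalue. If $h(\gamma)$ is a reflection, then
$\gamma^2 \in A$, so $L_\gamma^2 = I$. As $L_\gamma$ is antidiagonal, this gives
$\det L_\gamma = -1$, and so $\gamma$ preserves the orientation of $\sol$. If such elements exist,
they form the complement of an index two subgroup, and hence generate $G$. This proves (2).

Finally, suppose that the translations in $h(G)$ do not form a cyclic group. Then there are
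$\gamma_n \in G$ with $h(\gamma_n)z = z + t_n$ and $0 \neq t_n \to 0$. After squaring them we have
$L_{\gamma_n} \to I$. If $A$ contains a vector $u \ne 0$, then the vectors $L_{\gamma_n}u - u$ are
nonzero elements of $A$ tending to $0$. If $A$ is trivial, then $\gamma_n$ commutes with $\sigma$. It
therefore preserves the unique $\sigma$-invariant vertical line $\{p\} \times \R$, and moves $(p,0)$
to $(p,t_n)$. Either conclusion contradicts proper discontinuity.
\end{proof}

\section{Surfaces of Negative Euler Characteristic}
\label{sec:slides}

In this section $G$ is any group with homomorphisms $w : G \to \{\pm1\}$ and $h : G \to \Isom(\R)$
that have properties (1)--(3) of Proposition \ref{prop:sol}, where $A = \ker h$. For most surfaces we
prove somewhat more than Theorem \ref{thm:main} requires.

\begin{theorem}
\label{thm:strong}
Let $\Sigma$ be a closed surface and let $f : \pi_1\Sigma \to G$ be 2-sided. Then $\chi(\Sigma)$ is
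even. If $\chi(\Sigma) < 0$, then $\ker f$ contains the class of an essential simple loop that bounds
a punctured torus.
\end{theorem}

Write $\phi = h \circ f$. We first extend $\phi$ over a handlebody.

\begin{lemma}
\label{lem:handlebody}
If $\Sigma$ is not a sphere, then it bounds a handlebody $V$ such that $\phi$ factors through
$\pi_1V$ and $\phi(a_i)$ is a translation for every $i \ge 2$.
\end{lemma}

\begin{proof}
Write $\Sigma = \Sigma_1 \# \cdots \# \Sigma_g$, where $\Sigma_1$ is a torus, a Klein bottle or a
projective plane, and the other summands are tori. Choose standard generators. (If $\Sigma_1$ is a
projective plane, there is no $b_1$, and $r_1 = a_1^2$.)

Suppose that the image of $\phi$ contains a reflection. Then $\Sigma$ is orientable by (2). The
nonzero homomorphism $\pi_1\Sigma \to \Z/2$ that detects reflections is given by mod 2 intersection
with an embedded closed 1-manifold. Joining its components by bands, we may take this to be one
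simple loop, necessarily nonseparating, and we choose the standard generators so that this loop is
$b_1$. Thus we may assume in all cases that $\phi$ sends every generator to a translation, except
that $\phi(a_1)$ may be a reflection when $\Sigma$ is orientable.

Consider a torus summand $\Sigma_i$ whose two generators are sent to translations. Dehn twists in
this summand replace $(a_i,b_i)$ by $(a_ib_i^{\pm1},b_i)$ or $(a_i,b_ia_i^{\pm1})$, and fix $r_i$. By
(1) we can regard $\phi(a_i)$ and $\phi(b_i)$ as integers, so the Euclidean algorithm lets us arrange
that $\phi(b_i) = 1$, the identity. Do this in every such summand.

Now $\phi(r_i) = 1$ for $i \ge 2$, and hence $\phi(r_1) = 1$. If $\Sigma_1$ were a projective plane,
the translation $\phi(a_1)$ would have trivial square. Then $f(a_1) \in A$ although $a_1$ reverses
orientation, contrary to (2). If $\Sigma_1$ is a Klein bottle, or if $\phi(a_1)$ is a reflection,
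then $\phi(r_1) = \phi(b_1)^{\pm2}$, and so the translation $\phi(b_1)$ is trivial. Thus $\phi$ kills
every $b_i$, and we take $V$ to be the handlebody with these meridians.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
We may assume that $\Sigma$ is not a sphere. Take $V$ as in Lemma \ref{lem:handlebody}. Then
$\chi(\Sigma) = 2 - 2g$ is even. Suppose that $g \ge 2$, and label the $i$th handle by
$q_i = \phi(a_i)$. Since $\phi$ factors through $\pi_1V$, a slide replaces $q_i$ by $q_iq_j^{\pm1}$
and leaves the other labels alone, and $f(b_k) \in A$ for all $k$ in every handle decomposition.

\textsc{Case 1.} \emph{Some label is trivial, or at least two labels are translations.}
In the latter situation, (1) allows us to run the Euclidean algorithm on two such labels by sliding
their handles over each other. So we may assume that $q_i = 1$ for some $i$. Then $f(a_i)$ and
$f(b_i)$ both lie in $A$. By (2) the loop $a_i$ preserves orientation, so the $i$th summand is a
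torus and $r_i = a_ib_ia_i^{-1}b_i^{-1}$. As $A$ is abelian, $f(r_i) = 1$.

\textsc{Case 2.} \emph{Otherwise.}
Since only $q_1$ can be a reflection, we have $g = 2$, the label $q_1$ is a reflection, and $q_2$ is
a nontrivial translation. By (2), $\Sigma$ is orientable. One slide replaces $q_2$ by $q_2q_1$, and
after it the two labels are distinct reflections.

Put $\alpha_i = f(a_i)$, $\beta_i = f(b_i)$ and
$c_i = f(r_i) = (\alpha_i\beta_i\alpha_i^{-1})\beta_i^{-1} \in A$. Both $\alpha_i^2$ and $\beta_i$ lie
in $A$, so they commute, and therefore
\[
  \alpha_i c_i \alpha_i^{-1} = \beta_i(\alpha_i\beta_i\alpha_i^{-1})^{-1} = c_i^{-1}.
\]
The surface relation gives $c_2 = c_1^{-1}$. Hence $\alpha_1$ and $\alpha_2$ both invert $c_1$, and
$\alpha_1\alpha_2$ commutes with $c_1$. But $h(\alpha_1\alpha_2) = q_1q_2$ is a nontrivial
translation, so (3) gives $f(r_1) = c_1 = 1$.
\end{proof}

\section{Tori and Klein Bottles}
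\label{sec:small}

Only the surfaces with $\chi(\Sigma) = 0$ still need an argument.

\begin{prop}
\label{prop:small}
Let $G$ be as in Section \ref{sec:slides} and torsion-free, and let $\Sigma$ be a torus or a Klein
bottle. If $f : \pi_1\Sigma \to G$ is 2-sided and not injective, then $\ker f$ contains the class of
an essential simple loop.
\end{prop}

\begin{proof}
If $\Sigma$ is a torus, write a nontrivial element of $\ker f$ as a power of a primitive element of
$\Z^2$. That element is represented by an essential simple loop, and lies in $\ker f$ because $G$ is
torsion-free.

If $\Sigma$ is a Klein bottle, Lemma \ref{lem:handlebody} gives standard generators with
$\phi(b_1) = 1$. Since $a_1$ reverses orientation, (2) shows that $\phi(a_1)$ is a nontrivial
translation. Write a nontrivial element of $\ker f$ as $a_1^mb_1^n$. Applying $\phi$ gives $m = 0$,
so $f(b_1)^n = 1$ with $n \ne 0$. Hence the essential simple loop $b_1$ lies in $\ker f$.
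\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be a closed $\sol$ manifold and let $F : \Sigma \to M$ be a 2-sided map that is not
$\pi_1$-injective. By Proposition \ref{prop:sol}, the results above apply to $f = F_*$. The surface
$\Sigma$ is not a sphere and $\chi(\Sigma)$ is even, so $\chi(\Sigma) \le 0$. Apply Theorem
\ref{thm:strong} if $\chi(\Sigma) < 0$, and Proposition \ref{prop:small} if $\chi(\Sigma) = 0$.
\end{proof}

\section{Other Target Groups}
\label{sec:groups}

Property (3) entered Sections \ref{sec:slides} and \ref{sec:small} only in Case 2 of the proof of
Theorem \ref{thm:strong}. It can therefore be dropped unless $\Sigma$ is orientable of genus two and
$h(G)$ contains a reflection. Properties (1) and (2) hold for every extension of $\Z$ by an abelian
group on which $w$ is trivial, and in particular for the group of every torus bundle. They also hold
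for the group of every orientable torus semi-bundle, which is an extension of the infinite dihedral
group by $\Z^2$. So the same argument recovers Theorems 7, 8, 13 and 17 of \cite{Zemke}, which make no
assumption about $\sol$.

\begin{thebibliography}{99}

\bibitem{EdmondsI}
A.~L. Edmonds, \emph{Surface symmetry I}, Michigan Math. J. 29 (1982), 171--183.

\bibitem{EdmondsII}
A.~L. Edmonds, \emph{Surface symmetry II}, Michigan Math. J. 30 (1983), 143--154.

\bibitem{Gabai}
D.~Gabai, \emph{The simple loop conjecture}, J. Differential Geom. 21 (1985), 143--149.

\bibitem{Hass}
J.~Hass, \emph{Minimal surfaces in manifolds with $S^1$ actions and the simple loop conjecture for
Seifert fibered spaces}, Proc. Amer. Math. Soc. 99 (1987), 383--388.

\bibitem{Kirby}
R.~Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric Topology (Athens, GA,
1993), Amer. Math. Soc., 1997.

\bibitem{Livingston}
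C.~Livingston, \emph{Maps of surface groups to finite groups with no simple loops in the kernel},
arXiv:math/0002162 (2000).

\bibitem{RZ}
M.~Reni and B.~Zimmermann, \emph{Extending finite group actions from surfaces to handlebodies},
Proc. Amer. Math. Soc. 124 (1996), 2877--2887.

\bibitem{RW}
J.~H. Rubinstein and S.~Wang, \emph{$\pi_1$-injective surfaces in graph manifolds}, Comment. Math.
Helv. 73 (1998), 499--515.

\bibitem{Scott}
P.~Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem{SWW}
H.~Sun, S.~Wang and J.~Wu, \emph{Self-mapping degrees of torus bundles and torus semi-bundles},
arXiv:0810.1799 (2008).

\bibitem{Zemke}
D.~Zemke, \emph{The simple loop conjecture for 3-manifolds modeled on Sol}, Algebr. Geom. Topol. 16
(2016), 3051--3071. Statement numbers refer to arXiv:1511.04978.

\end{thebibliography}

\end{document}
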